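\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clique}{\textsc{Clique}}
\newcommand{\csp}{\textsc{2-CSP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Gap Amplification for $k$-Clique and Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two central questions in parameterized inapproximability ask whether FPT $\ne$ W[1] implies the Parameterized Inapproximability Hypothesis (PIH), and whether it rules out every $o(k)$-approximation for $k$-\clique.
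We tie both to a well-known open problem of coding theory: the existence of locally decodable codes with a constant number of queries and polynomial length.

We study \emph{parity-local} reductions, in which every output bit is an arbitrary function of $f(k)\log n$ parities of the input graph. They need not be uniform or preserve witnesses.
We prove that a parity-local reduction from $k$-\clique{} to constant-gap \csp{} exists if and only if a certain family of subspaces exists, which we call a robust dictionary.
Every such family yields binary locally decodable codes with a constant number of queries and polynomial length.
Conversely, every translation-invariant code with these parameters yields such a family, and so derives PIH from the non-uniform version of FPT $\ne$ W[1].
We also show that a parity-local reduction with output size $n^c$, which separates cliques of size $K$ from cliques of size $K^{1/(4c+1)}/4$, yields the same codes.
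This applies in particular to any such reduction proving hardness of $k^{1-o(1)}$-approximation.

Finally, we show that the obstacle does not affect all maximization problems: \textsc{Max $(k,p)$-Directed Multicut} admits no FPT $o(k)$-approximation unless FPT $=$ W[1].
\end{abstract}

\section{Introduction}

To rule out an approximation algorithm with running time $f(k)\cdot n^{\Oh(1)}$, one usually proves hardness of a gap problem.
The preferred assumption is FPT $\ne$ W[1], which says that $k$-\clique{} cannot be solved exactly in such time.
This assumption comes with no gap, so the reduction has to create one.
It may increase the parameter arbitrarily, but the exponent of $n$ in the output size must not depend on $k$.

Such gap amplification is known for \textsc{Dominating Set}~\cite{klm}, and W{\l}odarczyk~\cite{wlodarczyk} carried it out for two maximization problems on directed graphs.
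He concluded by asking how other hard parameterized problems relate to their gap versions, and repeated the question of~\cite{klm} whether \textsc{$F(k)$-Gap $k$-Clique} is W[1]-hard for $F(k)=o(k)$.

\paragraph{Gap versions of $k$-Clique and 2-CSP}
Lin~\cite{lin} proved that approximating $k$-\clique{} within any constant is W[1]-hard, and the factor was later raised to $k^{o(1)}$~\cite{kk,cfll}.
Hardness for all factors $o(k)$ was derived from Gap-ETH~\cite{chalermsook}.
The \emph{Parameterized Inapproximability Hypothesis} (PIH)~\cite{lrsz} is the parameterized counterpart of the PCP theorem.
It states that no FPT algorithm distinguishes satisfiable instances of \csp{} from those in which a constant fraction of the constraints must be violated, where the parameter is the number of variables.
Many lower bounds rest on it~\cite{survey}.
Guruswami, Lin, Ren, Sun, and Wu~\cite{glrsw} derived PIH from the Exponential Time Hypothesis (ETH).
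Refutations of ETH were announced in 2026 (see~\cite{ethdead}), which makes it more pressing to base both statements on FPT $\ne$ W[1].

\paragraph{Locally decodable codes}
A locally decodable code (LDC)~\cite{kt} lets one recover any message bit by reading a few bits of a corrupted codeword.
Two queries force the length to be exponential in the message length $\kappa$~\cite{kdw}.
For a large constant number $q$ of queries, the known lower bounds have the form $\kappa^{1+\Oh(1/q)}$.
The known constructions are superpolynomial: matching vector codes~\cite{yekhanin,efremenko} are subexponential, and a recent preprint~\cite{psm} reaches length $2^{2^{\Oh((\log\log\kappa)^2)}}$.
Whether constant-query LDCs of polynomial length exist has been open since the notion was introduced.

Our contribution is a two-way connection between these subjects.
We do not prove or refute that FPT $\ne$ W[1] implies PIH.
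For a broad class of reductions, we determine exactly which combinatorial object such a proof requires, and we place this object between two kinds of polynomial-length LDCs.

\paragraph{Related work}
The reductions in~\cite{lin,kk,cfll,glrsw} encode the \emph{solution} with a Hadamard-like code, and Lin, Ren, Sun, and Wang~\cite{lrsw} formulate this step in terms of locally testable and decodable codes.
The message there has $f(k)$ symbols, so even exponential length is harmless.
The codes in this paper encode the \emph{instance}, and their length has to be polynomial.
Our argument is similar in spirit to the fact that black-box worst-case to average-case reductions yield locally decodable codes (see~\cite{viola}), and it uses the link between smoothness and local decodability due to Katz and Trevisan~\cite{kt}.
The verifier in Section~\ref{sec:pcp} extends the parallel Hadamard PCP of~\cite{glrsw}, which builds on~\cite{almss,lin}.

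For \textsc{Set Cover}, nearly logarithmic factors are now known to be W[1]-hard~\cite{gr,lz}.
Lin and Zheng~\cite{lz} also identified an obstacle to the W[2]-hardness of superconstant gaps for that problem, namely that it would imply W[2]-hardness for universes of size $n^{o(1)}$.
We are not aware of earlier work relating PIH or \textsc{Gap $k$-Clique} to codes for the instance.

\section{Overview of the results}

We call a reduction from $k$-\clique{} \emph{parity-local} if each output bit is a function of at most $f(k)\log n$ parities of entries of the adjacency matrix.
Both the parities and the function are arbitrary.
The reduction has \emph{exponent} $c$ if the output alphabet (for \csp) or the output vertex set (for \clique) has size at most $n^c$.
Formal definitions are in Section~\ref{sec:prelim}.

As far as we can tell, once their hash functions are fixed, the reductions in~\cite{lin,kk,cfll} determine each output edge from a bounded number of input edges, so they are parity-local.
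The class also allows the usual tool for going beyond such locality, which is to encode the input with a linear code, for example by a low-degree extension in characteristic two.

Let $e_1,\dots,e_n$ be the unit vectors of $\F_2^n$. The following object turns out to govern these reductions.

\begin{definition}[Robust dictionary]\label{def:dict}
An \emph{$(n,t)$-dictionary} of size $M$, dimension $\ell$, length $m$, and robustness $\eps$ is a family of subspaces $V_1,\dots,V_M\subseteq\F_2^n$ of dimension at most $\ell$ with the following property.
For every $u\in[n]^t$ there is a list $(p_1,\dots,p_m)\in[M]^m$ such that
\[
 e_{u_1},\dots,e_{u_t}\in\sum_{j\in J}V_{p_j}\qquad\text{for all } J\subseteq[m] \text{ with } |J|\ge(1-\eps)m .
\]
\end{definition}

It is easy to achieve size $n^{t}$. The question is whether the exponent can be independent of $t$.
We compare dictionaries with codes whose decoders are invariant under translations, as is the case for matching vector codes.

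\begin{definition}[Group code]
A \emph{$q$-query group code} consists of a finite abelian group $\Gamma$, subspaces $(V_g)_{g\in\Gamma}$ of $\F_2^n$ of dimension $\Oh(\log n)$, and shifts $w_{u,1},\dots,w_{u,q}\in\Gamma$ for each $u\in[n]$, such that $e_u\in\sum_{s=1}^qV_{g+w_{u,s}}$ for all $u\in [n]$ and $g\in\Gamma$.
Its length is $|\Gamma|$.
\end{definition}

\begin{theorem}\label{thm:main}
The implications $(a)\Rightarrow(b)\Leftrightarrow(c)\Rightarrow(d)$ hold between the following statements.
\begin{enumerate}[(a)]
\itemsep0em
\item For some constant $q$ and all large $n$ there are $q$-query group codes of length $n^{\Oh(1)}$.
\item There are $\eps>0$ and $c$ such that for every $t$ and all large $n$ there is an $(n,t)$-dictionary of size at most $n^c$, dimension $\Oh_t(\log n)$, length $\Oh_t(1)$, and robustness $\eps$.
\item There are $\eps>0$ and $c$ such that for every $k$ there is a parity-local reduction of exponent $c$ from $k$-\clique{} to $\eps$-\textsc{Gap} \csp.
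\item There are binary linear LDCs with a constant number of queries and polynomial length.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pih}
If (a) or (b) holds, then PIH holds unless $k$-\clique{} has circuits of size $f(k)\cdot n^{\Oh(1)}$.
\end{corollary}

The last implication needs only one value of $k$.
A constant gap with exponent $\Oh(k)$ is trivial, since one variable can then hold the entire clique.
Anything substantially better already produces new codes.

\begin{theorem}\label{thm:csp}
Let $k\ge\max(16,(8c+6)/\eps)$ be even.
If there is a parity-local reduction of exponent $c$ from $k$-\clique{} to $\eps$-\textsc{Gap} \csp, then (d) holds.
\end{theorem}

\paragraph{Gap Clique}
In \textsc{$(K,h)$-Gap Clique} one has to distinguish graphs with a $K$-clique from graphs with no $h$-clique.

\begin{theorem}\label{thm:clique}
Let $k\ge160c^2$ be even, $h\ge2$, and $K\ge(4h)^{4c+1}$.
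If there is a parity-local reduction of exponent $c$ from $k$-\clique{} to \textsc{$(K,h)$-Gap Clique}, then (d) holds.
\end{theorem}

In a parameterized reduction $c$ is fixed while $k$ grows.
Hence a parity-local reduction with $h=K^{o(1)}$ implies (d), and such reductions would be needed to cover all factors $o(k)$.
Moreover, unless (d) holds, reaching $h=K^{\delta}$ requires exponent $\Omega(1/\delta)$.

Our proofs tolerate $\ell\le n^{1/10}$ parities per output bit, and then give codes with $n^{1/3}$ message bits and length $2^{\ell}n^{\Oh(1)}$.
So even polylogarithmic $\ell$ would improve on~\cite{psm}.
When the input is read directly, the conclusion is unconditional.

\begin{corollary}\label{cor:local}
No reduction with the parameters of Theorem~\ref{thm:csp} or Theorem~\ref{thm:clique} computes each output bit from at most $n^{1/10}$ input bits.
\end{corollary}

\paragraph{Directed Multicut}
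These results concern problems whose constraints involve two objects of $\Oh(\log n)$ bits each.
Outside this setting, arbitrarily large gaps can be easy to obtain.
W{\l}odarczyk~\cite{wlodarczyk} proved that \textsc{Max $(k,p)$-Directed Multicut} is W[1]-hard to approximate within $k^{1/2-\eps}$ and asked whether it admits an $o(k)$-approximation.
A short variant of his construction answers this.

\begin{theorem}\label{thm:dmc}
Let $g$ be computable, non-decreasing, and unbounded.
It is \emph{W[1]}-hard to distinguish whether in a given instance of \textsc{Max $(k,p)$-Directed Multicut}:
\begin{enumerate}
\itemsep0em
\item some cut of size at most $p$ separates all $k$ terminal pairs, or
\item every cut of size at most $p$ separates fewer than $g(k)$ pairs.
\end{enumerate}
\end{theorem}

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:technique} explains the ideas informally.
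Section~\ref{sec:dict} turns reductions into dictionaries.
Section~\ref{sec:ldc} turns dictionaries into codes and proves Theorems~\ref{thm:csp} and~\ref{thm:clique}.
Section~\ref{sec:pcp} goes in the opposite direction and completes Theorem~\ref{thm:main}.
Section~\ref{sec:dmc} proves Theorem~\ref{thm:dmc} and is independent of the rest.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and exponents $c$ are positive integers.
Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.
We identify a vector over $\F_2$ with its support.
The support of a subspace is the union of the supports of its vectors.

\paragraph{Problem definitions}
We use the multicolored version of $k$-\clique, which is W[1]-complete.
There are $k$ classes of vertices, each a copy of $[n]$.
Let $E_{ij}$ be the set of the $n^2$ possible edges between classes $i<j$, and let $E=\bigcup E_{ij}$.
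An input is a vector $A\in\F_2^E$.
For $x\in[n]^k$, let $A_x$ be the set of the $\binom k2$ edges between the vertices $x_1,\dots,x_k$.
The graph $A$ is a YES-instance if $A_x\subseteq A$ for some $x$.

An instance of \csp{} has a set of variables, an alphabet $\Sigma$, and a list of $m$ constraints, each on a pair of variables.
It is described by one bit for each constraint and each pair of values, telling whether the pair is allowed.
In $\eps$-\textsc{Gap} \csp{} we have to distinguish satisfiable instances from those in which every assignment satisfies fewer than $(1-\eps)m$ constraints.
A graph is described by one bit for each pair of vertices.

In \textsc{Max $(k,p)$-Directed Multicut} we are given a directed graph, $k$ terminal pairs $(s_i,t_i)$, and a budget $p$.
We want to delete at most $p$ edges so that $t_i$ becomes unreachable from $s_i$ for as many $i$ as possible.
The parameter is $k+p$.

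\paragraph{Parity-local reductions}
Fix $k$. A \emph{reduction} is a sequence of maps, one for each large $n$, that send YES-instances $A\in\F_2^E$ to YES-instances of the gap problem and NO-instances to NO-instances.
The shape of the output (the variables, the alphabet, and the scopes of the constraints, or the vertex set) depends only on $k$ and $n$.
The numbers of variables and constraints are bounded independently of $n$.
No bound on the running time is imposed.
A parameterized reduction with output size $f(k)n^{c-1}$ has exponent $c$ for every $k$.

\begin{definition}
A reduction is \emph{$\ell$-local} if for every output bit $b$ there is a subspace $V_b\subseteq\F_2^E$ of dimension at most $\ell$ such that $b$ takes the same value on $A$ and $A'$ whenever $A+A'\in V_b^\perp$.
It is \emph{parity-local} if it is $\ell$-local for some $\ell=\Oh_k(\log n)$.
\end{definition}

\paragraph{Codes and testing}
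A linear map $\mathrm{Enc}\colon\F_2^\kappa\to\F_2^N$ is a \emph{$(q,\delta)$-LDC} if for every $a\in[\kappa]$ there is a randomized decoder that reads at most $q$ bits of a word and, whenever the word is within distance $\delta N$ of $\mathrm{Enc}(\xi)$, outputs $\xi_a$ with probability at least $\frac23$.
Statement (d) asks for constants $q$ and $\delta>0$ such that $N=\kappa^{\Oh(1)}$ is achievable for all large $\kappa$.
We also need the linearity test.

\begin{fact}[\cite{blr,bclr}]\label{fact:blr}
Let $F\colon\F_2^d\to\F_2^L$ satisfy $\Pr_{r,r'}[F(r)+F(r')\ne F(r+r')]\le\delta<\frac16$.
Then $F$ agrees with a linear map on at least a $1-2\delta$ fraction of the arguments.
\end{fact}

\section{The technique}\label{sec:technique}

Consider the input that consists of a single random clique, and a satisfying assignment of the \csp{} instance produced from it.
The clique has $k\log n$ bits of entropy, whereas one constraint sees only $2c\log n$ bits.
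So for a typical edge of the clique, most constraints carry almost no information about which edge it is.
Discard the few constraints that do.
Since there is a gap, the remaining ones still prove that the input contains a clique.

These constraints depend on few parities of the input.
If the parities did not determine our edge, we could delete it and repair them by inserting a few random edges, which create no clique.
Hence the edge can be read off from constantly many locations, each of which hardly depends on the edge.
This is essentially what a locally decodable code does.

The converse has one difficulty.
A prover can name the members of a dictionary and combine them, but the dictionary has no structure, so the verifier cannot check that the right members were named.
Our verifier does not try to.
It checks that the \emph{resulting} vectors are unit vectors, using a random quadratic sketch.
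The prover can produce only $n^{f(k)}$ different vectors, so one sketch of $f(k)\log n$ bits works for all of them.

\section{From reductions to dictionaries}\label{sec:dict}

Throughout this section $k\ge16$ is even, $t=k/2$, and $n$ is large.
A subspace $W\subseteq\F_2^E$ is a \emph{certificate} for $x\in[n]^k$ if every graph in $A_x+W^\perp$ is a YES-instance.
We first show that a certificate of small dimension determines each edge of the clique, up to a small set of other edges.

\begin{lemma}\label{lem:sparse}
Let $W$ be a certificate for $x$ of dimension at most $r$.
There is a set $Z\subseteq E\setminus A_x$ with $|Z|\le r(r+2)n^{1/5}$ such that for every $e\in A_x$ some $w\in W$ satisfies $e\in\supp w\subseteq Z\cup\{e\}$.
\end{lemma}

\begin{proof}
Let $s=(r+2)n^{1/5}$ and write $W_Z=\{w\in W:\supp w\subseteq Z\cup A_x\}$.
Start with $Z=\emptyset$.
As long as some $w\in W$ has at least one and at most $s$ support elements outside $Z\cup A_x$, add them to $Z$.
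Each step increases $\dim W_Z$, so in the end $|Z|\le rs$.
It suffices to prove that the restriction $W_Z\to\F_2^{A_x}$ is onto.
Suppose it is not, and let $d\in\F_2^{A_x}$ be a nonzero vector orthogonal to $W_Z$.

Form a set $R$ by including each element of $E\setminus(Z\cup A_x)$ independently with probability $n^{-1/5}$.
Every $w\in W\setminus W_Z$ has more than $s$ support elements in $E\setminus(Z\cup A_x)$.
So the probability that one of these vectors misses $R$ is at most $2^r e^{-(r+2)}<\frac14$.
Next, if $x'$ differs from $x$ in $j\ge1$ coordinates, then $A_{x'}$ has at least $j(k-1)/2$ edges outside $A_x$.
The expected number of $x'\ne x$ with $A_{x'}\subseteq A_x\cup R$ is therefore at most
\[
\sum_{j=1}^k\binom kj n^{j}\,n^{-j(k-1)/10}\le(1+n^{-1/2})^k-1=o(1).
\]
Fix $R$ that meets the support of every $w\in W\setminus W_Z$ and creates no new clique.

The restriction $W\to\F_2^R$ has kernel $W_Z$, and the functional $w\mapsto\ip dw$ vanishes on $W_Z$.
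Hence some $d'\in\F_2^R$ satisfies $\ip{d'}w=\ip dw$ for all $w\in W$.
The graph $A_x+d+d'$ belongs to $A_x+W^\perp$.
It is contained in $A_x\cup R$ and lacks an edge of $A_x$, so it is a NO-instance, a contradiction.
\end{proof}

The set $Z$ depends on $x$. A random projection removes it.

\begin{lemma}\label{lem:project}
For every $x\in[n]^k$, let $\mathcal W(x)$ be a family of $\Oh(1)$ certificates for $x$, each of dimension $\Oh(n^{1/10})$.
There is a set $\Phi$ of $\Oh(\log n)$ linear maps $\F_2^E\to\F_2^n$ such that for every $u\in[n]^t$ there are $\varphi\in\Phi$ and $x\in[n]^k$ with
\[
 e_{u_1},\dots,e_{u_t}\in\varphi(W)\qquad\text{for all }W\in\mathcal W(x).
\]
The maps in $\Phi$ do not increase the size of the support of a subspace.
\end{lemma}

\begin{proof}
For each $i\in[t]$ and $v\in[n]$, let $f_i(v)\in E_{2i-1,2i}$ join vertex $v$ of class $2i-1$ to an independently chosen uniform vertex of class $2i$.
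Define $\varphi(w)_v=\sum_{i=1}^t w_{f_i(v)}$.
Every coordinate of $w$ influences at most one coordinate of $\varphi(w)$, which gives the last claim.

Fix $u$. The edges $f_1(u_1),\dots,f_t(u_t)$ pick one vertex from each class, and we let $x$ consist of these vertices.
Let $Z$ be the union of the sets from Lemma~\ref{lem:sparse} over $W\in\mathcal W(x)$, so $|Z|=\Oh(n^{2/5})$.
Given $x$, the edges $f_i(v)$ with $v\ne u_i$ are still uniform, so each edge of $Z$ is among them with probability at most $1/n$.
With probability at least $\frac12$, none is.

In this case take $W\in\mathcal W(x)$, $i\in[t]$, and $w\in W$ with $f_i(u_i)\in\supp w\subseteq Z\cup\{f_i(u_i)\}$.
The edges $f_{i'}(u_{i'})$ lie in $A_x$ and thus outside $Z$.
So $f_i(u_i)$ is the only edge of the form $f_{i'}(v)$ in the support of $w$, and $\varphi(w)=e_{u_i}$.

Now take $\lceil t\log n\rceil+1$ independent copies of $\varphi$ and apply the union bound over all $u\in[n]^t$.
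\end{proof}

\begin{lemma}\label{lem:todict}
Let $\ell\le n^{1/10}$.
An $\ell$-local reduction of exponent $c$ from $k$-\clique{} to $\eps$-\textsc{Gap} \csp{} with $m$ constraints yields an $(n,k/2)$-dictionary of size at most $n^{2c+1}$, dimension $\ell$, length $m$, and robustness $\eps$.
\end{lemma}

\begin{proof}
For each $x$, fix a satisfying assignment of the instance produced from $A_x$.
Let $b_j(x)$ be the output bit stating that constraint $j$ allows the assigned values.
For $J\subseteq[m]$ with $|J|\ge(1-\eps)m$, put $W_J=\sum_{j\in J}V_{b_j(x)}$.
On any input in $A_x+W_J^\perp$ the same assignment satisfies all constraints in $J$, so this input is a YES-instance.
Thus the spaces $W_J$ are certificates for $x$.

Apply Lemma~\ref{lem:project} to these families.
The dictionary consists of the spaces $\varphi(V_b)$ for all $\varphi\in\Phi$ and all output bits $b$.
There are $\Oh(mn^{2c}\log n)$ of them.
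The list for $u$ is $(\varphi(V_{b_j(x)}))_{j\in[m]}$, where $\varphi$ and $x$ are given by the lemma.
\end{proof}

This proves $(c)\Rightarrow(b)$, because an $(n,t)$-dictionary is also an $(n,t')$-dictionary for $t'\le t$.

\section{From dictionaries to codes}\label{sec:ldc}

Let $u$ and $P$ be jointly distributed random variables.
We say that $P$ is \emph{light} for $u$ in a given outcome if the values $v,p$ that they take satisfy
\[
\Pr[P=p\mid u=v]\le\sqrt n\cdot\Pr[P=p].
\]
Otherwise $P$ is \emph{heavy} for $u$.
This weak form of smoothness is enough to build a code.

\begin{lemma}\label{lem:smooth}
Let $(V_p)_{p\in\mathcal P}$ be subspaces of $\F_2^n$ of dimension at most $\ell$, where $|\mathcal P|=n^{\Oh(1)}$.
Let $u$ be uniform on $[n]$, and let $P_1,\dots,P_q$ be random elements of $\mathcal P$, where $q=\Oh(1)$.
Suppose that with probability at least a constant $\gamma>0$, the vector $e_u$ lies in the sum of those $V_{P_j}$ for which $P_j$ is light for $u$.
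Then for large $n$:
\begin{enumerate}
\itemsep0em
\item there is a $(2q,\gamma^2/(192q))$-LDC with $\lfloor n^{1/3}\rfloor$ message bits and length at most $2^{\ell+1}|\mathcal P|$;
\item some $V_p$ has support of size greater than $n^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event from the statement, $\mu(p)=\frac1q\sum_j\Pr[P_j=p]$, and $\beta=4q/\gamma^2$.
Call $v\in[n]$ \emph{good} if $\Pr[\mathcal E\mid u=v]\ge\gamma/2$.
At least $\gamma n/2$ values are good.
For a good $v$, let $Q_v$ be the random set of values of the light $P_j$, conditioned on $u=v$ and on $\mathcal E$.
We always have $e_v\in\sum_{p\in Q_v}V_p$.
Moreover,
\[
\Pr[p\in Q_v]\le\frac2\gamma\sum_{j=1}^q\Pr[P_j=p\text{ and $P_j$ is light}\mid u=v].
\]
By the definition of lightness, this is at most $\beta\sqrt n\,\mu(p)$ for every good $v$.
Its average over the good $v$ is at most $\frac2\gamma\cdot\frac2\gamma\cdot q\mu(p)=\beta\mu(p)$.

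Let $\kappa=\lfloor n^{1/3}\rfloor$.
Assign each good $v$ independently to one of $\kappa$ groups, uniformly at random.
The expected size of a group is $g\ge\gamma n^{2/3}/2$.
For a fixed group and a fixed $p$ with $\mu(p)>0$, the Chernoff bound shows that the sum of $\Pr[p\in Q_v]$ over the group exceeds $2g\beta\mu(p)$ with probability at most $\exp(-g/(3\sqrt n))=\exp(-\Omega(n^{1/6}))$.
So we can fix a partition in which this never happens and every group has size at least $g/2$.
If $v$ is now drawn uniformly from any one group, then $p\in Q_v$ holds with probability at most $4\beta\mu(p)$.

To encode $\xi\in\F_2^\kappa$, define $T\in\F_2^n$ by $T_v=\xi_a$ for $v$ in group $a$, and $T_v=0$ if $v$ is not good.
For each $p$ fix a linear surjection $G_p\colon\F_2^\ell\to V_p$.
The codeword contains $\lceil\mu(p)|\mathcal P|\rceil$ copies of the block $(\ip{G_p(\lambda)}T)_{\lambda\in\F_2^\ell}$.
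Its length $N$ is at most $2^{\ell+1}|\mathcal P|$.

To decode $\xi_a$, draw $v$ from group $a$, draw $Q_v$, and write $e_v=\sum_{p\in Q_v}G_p(\lambda_p)$.
For each $p\in Q_v$, choose a random copy of its block and a random $\lambda$, and read the positions $\lambda$ and $\lambda+\lambda_p$.
In an intact codeword the bits read sum to $\ip{e_v}T=\xi_a$.
Each position is read with probability at most
\[
4\beta\mu(p)\cdot\frac1{\mu(p)|\mathcal P|}\cdot\frac2{2^\ell}\le\frac{16\beta}N .
\]
So $N/(48\beta)$ corrupted positions cause an error with probability at most $\frac13$. This proves the first claim.

If all supports had size at most $n^{1/3}$, then for each $j$ the probability that $P_j$ is light and $u\in\supp V_{P_j}$ would be at most $\sum_p n^{1/3}\cdot\frac1n\cdot\sqrt n\Pr[P_j=p]=n^{-1/6}$.
This contradicts $\Pr[\mathcal E]\ge\gamma$.
\end{proof}

\subsection{Finding light queries}

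The number of queries can be enormous compared to $k$, so bounds on the average mutual information are too weak for a union bound.
We therefore work with information in a single outcome, as in the information spectrum method~\cite{han}.

Consider a constant number of finite random variables, which include independent uniform $u_1,\dots,u_t\in[n]$.
For a set $S$ of these variables and a fixed outcome, let $n^{-\rho(S)}$ be the probability that the variables in $S$ take the values that they take in this outcome.
Write $\rho(S\mid T)=\rho(S\cup T)-\rho(T)$ and $I(S;T)=\rho(S)-\rho(S\mid T)$.
The function $\rho$ is monotone, and $P$ is heavy for $u_i$ exactly when $I(u_i;P)>\frac12$.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$ the outcome is \emph{typical}, meaning that for all sets of variables:
\begin{enumerate}[(i)]
\itemsep0em
\item $\rho(X)\le c+o(1)$ for every variable $X$ with at most $n^{c+o(1)}$ possible values;
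\item $\rho(S\mid T\cup T')\le\rho(S\mid T)+o(1)$;
\item $\sum_{i=1}^tI(u_i;S)\le\rho(S)+o(1)$, and each term is at least $-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expectation of $n^{\rho(X)}$ is at most the number of values of $X$.
For any sets $S,S'$, the expectation of $n^{\rho(S\cup S')+\rho(S\cap S')-\rho(S)-\rho(S')}$ is at most $1$.
Indeed, it is a sum over the possible values $y$ of $S\cup S'$ of the terms $\Pr[y_{S\cap S'}]\Pr[y_S\mid y_{S\cap S'}]\Pr[y_{S'}\mid y_{S\cap S'}]$.
By Markov's inequality, with probability $1-o(1)$ none of these constantly many quantities exceeds the bound on its expectation by a factor of more than $2^{\sqrt{\log n}}=n^{o(1)}$.

This gives (i) and submodularity up to $o(1)$, which together with monotonicity implies (ii).
By (ii) we have $I(u_i;S)\ge-o(1)$ and
\[
\sum_i\rho(u_i\mid S)\ge\rho(u_1,\dots,u_t\mid S)-o(1)\ge t-\rho(S)-o(1).
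\]
Since $\rho(u_i)=1$, this is (iii).
\end{proof}

\begin{lemma}\label{lem:dictldc}
Consider $(n,t)$-dictionaries of size at most $n^c$, length $m=\Oh(1)$, and robustness $\eps$, where $t\ge(2c+1)/\eps$.
Their subspaces satisfy the assumptions of Lemma~\ref{lem:smooth} with $q=m$ and $\gamma=1/(2t)$.
\end{lemma}

\begin{proof}
Draw $u\in[n]^t$ uniformly and let $P_1,\dots,P_m$ be its list.
In a typical outcome, (i) and (iii) show that each $P_j$ is heavy for fewer than $2c+1\le\eps t$ of the variables $u_i$.
So for some $i$, fewer than $\eps m$ of the $P_j$ are heavy for $u_i$, and the subspaces of the light ones span $e_{u_i}$.
One value of $i$ has this property with probability at least $1/(2t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Lemma~\ref{lem:todict} gives dictionaries of size $n^{2c+1}$ with $t=k/2\ge(4c+3)/\eps$.
Apply Lemmas~\ref{lem:dictldc} and~\ref{lem:smooth} with $n=\kappa^3$.
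Since $\ell=\Oh(\log n)$, the length of the code is $\kappa^{\Oh(1)}$.
\end{proof}

\subsection{The case of Gap Clique}

Here the gap does not allow us to discard an arbitrary small fraction of the checks.
We have to find $h$ vertices such that \emph{all} pairs among them are light.
Ramsey's theorem would provide only $h=\Oh(\log K)$.
We get a polynomial bound because each vertex carries little information.

\begin{lemma}\label{lem:ramsey}
Let $t\ge80c^2$ and $K\ge(4h)^{4c+1}$, and let each of the variables $X_1,\dots,X_K$ have at most $n^{c+o(1)}$ values.
In a typical outcome there are $i\in[t]$ and $H\subseteq[K]$ with $|H|=h$ such that $(X_a,X_b)$ is light for $u_i$ for all distinct $a,b\in H$.
\end{lemma}

\begin{proof}
Suppose not.
For $s=0,\dots,4c+1$ we construct a set $U\subseteq[K]$ and a set $S$ of variables with
\[
|U|\ge(4h)^{4c+1-s},\qquad\rho(S)\le s(c+1)+o(1),\qquad\rho(X_b\mid S)\le c-\tfrac s4+o(1)\ \text{ for all }b\in U .
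\]
For $s=4c+1$ this makes $\rho(X_b\mid S)$ negative for some $b$, which contradicts monotonicity.
We start with $U=[K]$ and $S=\emptyset$.

Let $s\le4c$.
For every $a\in U$ we have $\rho(S,X_a)\le(4c+1)(c+1)-1+o(1)\le10c^2-1+o(1)$.
By (iii), at most $40c^2\le t/2$ indices $i$ have $I(u_i;S,X_a)>\frac14$.
Hence for some $i$ the set $U'=\{a\in U:I(u_i;S,X_a)\le\frac14\}$ contains at least half of $U$.

Join $a,b\in U'$ by an edge if $(X_a,X_b)$ is heavy for $u_i$.
By our assumption this graph has no independent set of size $h$.
So some vertex $a$ has at least $|U'|/h-1\ge|U|/(4h)$ neighbors.
For each neighbor $b$, the definitions and (ii) give
\begin{align*}
\rho(X_b\mid S,X_a,u_i)&=\rho(X_b\mid S,X_a)-I(u_i;S,X_a,X_b)+I(u_i;S,X_a)\\
&\le\rho(X_b\mid S)-\tfrac12+\tfrac14+o(1).
\end{align*}
Replace $U$ by the set of neighbors of $a$, and add $X_a$ and $u_i$ to $S$.
This increases $\rho(S)$ by at most $c+1+o(1)$.
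\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let the reduction be $\ell$-local, where $\ell\le n^{1/10}$, and let $t=k/2$.
For each $x$, fix a clique $v_1(x),\dots,v_K(x)$ in the graph produced from $A_x$.
Write $V_{v,v'}$ for the subspace of the output bit that describes the pair $v,v'$.
For every $H\subseteq[K]$ of size $h$, the sum of $V_{v_a(x),v_b(x)}$ over distinct $a,b\in H$ is a certificate for $x$, because preserving these bits preserves an $h$-clique.

Draw $u\in[n]^t$ uniformly, and let $\varphi$ and $x$ be given by Lemma~\ref{lem:project} for these certificates.
The variable $X_a=(\varphi,v_a(x))$ has $\Oh(n^c\log n)$ possible values.
The pair $P_{ab}=(X_a,X_b)$ determines the subspace $\varphi(V_{v_a(x),v_b(x)})$.
By Lemma~\ref{lem:ramsey}, in a typical outcome there is an $i$ such that the subspaces of the pairs that are light for $u_i$ span $e_{u_i}$.
So Lemma~\ref{lem:smooth} applies with $q=\binom K2$ and $\gamma=1/(2t)$.
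For $\ell=\Oh(\log n)$ the resulting code has polynomial length.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Such a reduction is $n^{1/10}$-local, and every $V_b$ has support of size at most $n^{1/10}$.
The same bound holds for the spaces $\varphi(V_b)$.
The two proofs above then contradict the second claim of Lemma~\ref{lem:smooth}.
\end{proof}

\section{From codes to reductions}\label{sec:pcp}

We begin with the implication $(a)\Rightarrow(b)$.

\begin{lemma}\label{lem:group}
For every $t$, the subspaces of a $q$-query group code form an $(n,t)$-dictionary of length $(q+1)^{tq}$ and robustness $1/(3q)$.
\end{lemma}

\begin{proof}
The list for $u$ is indexed by the vectors $r\in\{0,\dots,q\}^{[t]\times[q]}$, and its entry $r$ is $\sum_{i,s}r_{i,s}w_{u_i,s}\in\Gamma$.
Suppose that at most a $1/(3q)$ fraction of the indices is erased, and fix $i$.
Draw $r$ uniformly subject to $r_{i,s}<q$ for all $s$.
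Such vectors form a fraction $(q/(q+1))^q>1/e$ of all indices.
So for each $s$, the index obtained by increasing $r_{i,s}$ by one is erased with probability less than $e/(3q)$.
Hence for some $r$ none of these $q$ indices is erased.
Their entries are $g+w_{u_i,1},\dots,g+w_{u_i,q}$ for a common $g$, and the corresponding subspaces span $e_{u_i}$.
\end{proof}

The rest of this section proves $(b)\Rightarrow(c)$.
Fix $k$, let $\Pi$ be the set of pairs of classes, and put $t=|\Pi|$ and $L=\lceil\log n\rceil$.
We view the input as vectors $A_\pi\in\F_2^{[n]^2}$ for $\pi\in\Pi$.
Take an $(n^2,t)$-dictionary of size $M\le n^{2c}$, robustness $\eps\le1$, length $m\le C$, and dimension at most $CL$, where the integer $C$ depends only on $k$.
For each $p\in[M]$ choose linear maps $G_{p,1},\dots,G_{p,C}\colon\F_2^L\to\F_2^{[n]^2}$ whose images sum to $V_p$.
The symbol $\circ$ denotes the coordinatewise product in $\F_2^L$.

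\paragraph{Sketches}
A \emph{sketch} is a linear map $\F_2^{[n]^2}\to\F_2^L$. Let $\mathcal T$ consist of the following sketches.
\begin{itemize}
\itemsep0em
\item For each $\pi\in\Pi$, the sketch $\mathrm{adj}_\pi(z)$ repeats the bit $\ip z{A_\pi}$ in all $L$ coordinates.
\item Two sketches send the unit vector of an edge to the binary names of its first and second endpoint, respectively.
\item For $s=1,\dots,S$, where $S=3(2c+C)m+3$, there are sketches $\alpha_s,\beta_s,\gamma_s$.
The first two are uniformly random, and $\gamma_s(e_v)=\alpha_s(e_v)\circ\beta_s(e_v)$ for every unit vector $e_v$.
\end{itemize}

\begin{lemma}\label{lem:unit}
With probability at least $1-1/n$ the following holds.
If $z$ lies in a sum of at most $m$ members of the dictionary and $\alpha_s(z)\circ\beta_s(z)=\gamma_s(z)$ for all $s$, then $z$ has at most one nonzero coordinate.
\end{lemma}

\begin{proof}
We have $\alpha_s(z)\circ\beta_s(z)+\gamma_s(z)=\sum\alpha_s(e_v)\circ\beta_s(e_{v'})$, where the sum is over ordered pairs of distinct $v,v'\in\supp z$.
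If $|\supp z|\ge2$, then each of the $SL$ coordinates of these sums is a nonzero bilinear form in its own random bits.
It vanishes with probability at most $\frac34$.
There are at most $(M2^{CL})^m\le2^{(2c+C)mL}$ vectors $z$ to consider, and $(\frac34)^3<\frac12$.
The union bound gives failure probability at most $2^{-L}$.
\end{proof}

We fix sketches with this property. They do not depend on $A$.

\paragraph{The equations}
Let $\mathcal J$ be the family of sets $J\subseteq[m]$ with $|J|\ge(1-\eps)m$.
Let $\Lambda$ be the set of tuples $(J,\pi,j,b)$ with $J\in\mathcal J$, $\pi\in\Pi$, $j\in J$, and $b\in[C]$.
We introduce addresses $p_1,\dots,p_m\in[M]$ and the following unknowns in $\F_2^L$:
\[
\lambda_\sigma\quad(\sigma\in\Lambda),\qquad\qquad y_{j,b,\tau,\sigma}\quad(j\in[m],\ b\in[C],\ \tau\in\mathcal T,\ \sigma\in\Lambda).
\]
Their number $d$ is bounded in terms of $k$.
An index $j$ is \emph{honest} if $y_{j,b,\tau,\sigma}=\tau(G_{p_j,b}(\lambda_\sigma))$ for all $b,\tau,\sigma$.
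Define
\[
z_{J,\pi}=\sum_{j\in J}\sum_{b\in[C]}G_{p_j,b}(\lambda_{(J,\pi,j,b)}),\qquad\qquad
Y_{J,\pi}(\tau)=\sum_{j\in J}\sum_{b\in[C]}y_{j,b,\tau,(J,\pi,j,b)} .
\]
If all indices in $J$ are honest, then $Y_{J,\pi}(\tau)=\tau(z_{J,\pi})$.
For every $J\in\mathcal J$ we impose the following equations.
\begin{enumerate}[(E1)]
\itemsep0em
\item $Y_{J,\pi}(\alpha_s)\circ Y_{J,\pi}(\beta_s)=Y_{J,\pi}(\gamma_s)$ for all $\pi$ and $s$.
\item $Y_{J,\pi}(\mathrm{adj}_\pi)$ is the all-ones vector for all $\pi$.
\item $Y_{J,\pi}(\tau)=Y_{J,\pi'}(\tau')$ whenever $\pi$ and $\pi'$ share a class, where $\tau$ and $\tau'$ are the sketches that name the endpoints in this class.
\end{enumerate}

\begin{lemma}\label{lem:system}
If $A$ is a YES-instance, then the equations have a solution in which all indices are honest.
If they have a solution in which at least $(1-\eps)m$ indices are honest, then $A$ is a YES-instance.
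\end{lemma}

\begin{proof}
Given a clique, let $p_1,\dots,p_m$ be the list for its $t$ edges.
By Definition~\ref{def:dict} we can choose the $\lambda_\sigma$ so that, for every $J$, the vector $z_{J,\pi}$ is the unit vector of the clique's edge between the classes $\pi$.
Choose the remaining unknowns honestly. Then (E1)--(E3) hold.

Conversely, let $J\in\mathcal J$ be the set of honest indices.
By (E1) and Lemma~\ref{lem:unit}, each $z_{J,\pi}$ has at most one nonzero coordinate.
By (E2) it is the unit vector of an edge of $A$, and by (E3) these edges form a clique.
\end{proof}

\paragraph{The verifier}
Denote the unknowns by $\omega_1,\dots,\omega_d$.
A proof consists of the addresses and two tables $F\colon\F_2^d\to\F_2^L$ and $F'\colon\F_2^{d\times d}\to\F_2^L$, which are meant to be
\[
F(r)=\sum_ar_a\omega_a,\qquad\qquad F'(R)=\sum_{a,a'}R_{a,a'}\,\omega_a\circ\omega_{a'} .
\]
To \emph{evaluate} $F$ at $r$, the verifier reads $F(r+r')+F(r')$ for a fresh uniform $r'$, and it evaluates $F'$ in the same way.
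It accepts if all of the following tests pass.
\begin{enumerate}[(T1)]
\itemsep0em
\item Run the linearity test on $F$ and on $F'$.
\item For uniform $r,r'$, evaluate $F(r)$, $F(r')$, and $F'(r\otimes r')$. Check that the product of the first two equals the third.
\item Add up a uniformly random subset of the equations. Since $\omega_a\circ\omega_a=\omega_a$, the sum prescribes one value of $F'$. Evaluate and check it.
\item Draw $j\in[m]$ and bits $\mu_{b,\tau}$ and $\nu_\sigma$ uniformly, and read $p_j$.
Evaluate $F$ to obtain $\bar\lambda=\sum_\sigma\nu_\sigma\lambda_\sigma$ and $\bar y=\sum_{b,\tau,\sigma}\mu_{b,\tau}\nu_\sigma y_{j,b,\tau,\sigma}$.
Check that $\bar y=\sum_{b,\tau}\mu_{b,\tau}\,\tau(G_{p_j,b}(\bar\lambda))$.
\end{enumerate}
The verifier reads $6+6+2+5=19$ symbols, and the number of its random choices is bounded in terms of $k$.

\begin{lemma}\label{lem:verifier}
If $A$ is a YES-instance, then some proof is always accepted.
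Otherwise every proof is rejected with probability greater than $\delta=\eps/100$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:system} and the linearity of the maps $\lambda\mapsto\tau(G_{p,b}(\lambda))$.

Suppose that a proof is rejected with probability at most $\delta$.
By (T1) and Fact~\ref{fact:blr}, both tables are $2\delta$-close to linear maps.
Let $\omega_a$ and $\omega'_{a,a'}$ be the values of these maps on the standard bases.
Each evaluation returns the value of the linear map, except with probability $4\delta$.

If $\omega'_{a,a'}\ne\omega_a\circ\omega_{a'}$ for some $a,a'$, then in one of the $L$ coordinates (T2) checks that a nonzero bilinear form in $r,r'$ vanishes.
It then rejects with probability at least $\frac14-12\delta>\delta$, which is impossible.
Given this, if $\omega$ violates an equation, then (T3) rejects with probability at least $\frac12-4\delta>\delta$.
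So $\omega$ is a solution.

Finally, if $j$ is not honest, then in some coordinate (T4) checks that a nonzero bilinear form in $\mu,\nu$ vanishes.
Conditioned on this $j$, it rejects with probability at least $\frac14-8\delta\ge\frac16$.
So at most $6\delta m\le\eps m$ indices are not honest, and $A$ is a YES-instance by Lemma~\ref{lem:system}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(a)\Rightarrow(b)$ is Lemma~\ref{lem:group}, $(c)\Rightarrow(b)$ is Lemma~\ref{lem:todict}, and $(c)\Rightarrow(d)$ follows from Theorem~\ref{thm:csp}.

For $(b)\Rightarrow(c)$, create one variable for each symbol of the proof.
For each random choice of the verifier, create a variable whose value is a tuple of $19$ answers, together with $19$ constraints.
The $i$-th of them requires that the tuple is accepted and that its $i$-th entry equals the $i$-th queried symbol.
By Lemma~\ref{lem:verifier} this is a reduction to $(\eps/1900)$-\textsc{Gap} \csp, and its alphabet has size at most $n^{38c}$.

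Whether a tuple is accepted depends on $A$ only through (T4), and there only through the parities $\ip v{A_\pi}$ with $\pi\in\Pi$ and $v\in V_p$, where $p$ is the address in the tuple.
These parities span a space of dimension at most $tCL$, so the reduction is parity-local.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pih}]
The dictionary and the sketches $\alpha_s,\beta_s$ take $f(k)n^{\Oh(1)}$ bits and depend only on $k$ and $n$.
Given them, the reduction runs in time $f(k)n^{\Oh(1)}$.
Composing it with an FPT algorithm for the gap problem gives the circuits.
\end{proof}

If the group codes in (a) can be constructed in polynomial time, then the reduction is an ordinary randomized FPT reduction, by Lemma~\ref{lem:unit}.

\section{Inapproximability of \textsc{Directed Multicut}}\label{sec:dmc}

As in~\cite{wlodarczyk}, we connect each new terminal pair to one old pair in each of many copies of the input.
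The difference is that we fix the number of new pairs first, and then take a copy for every possible pattern of connections.

\begin{proof}[Proof of Theorem~\ref{thm:dmc}]
Deciding whether four terminal pairs $(s_i,t_i)$ in a directed graph $G$ can be separated by deleting $p$ edges is W[1]-hard with parameter $p$~\cite{pw}.
Choose $h$ with $4(\frac34)^h<\frac1{p+1}$, and then $k\ge h$ with $g(k)\ge h$.
Take a copy $G_r$ of $G$ for every function $r\colon[k]\to[4]$, and set the budget to $p'=p\cdot4^k$.
Add new terminal pairs $(s'_a,t'_a)$ for $a\in[k]$.
For every $a$ and $r$, connect $s'_a$ to the vertex $s_{r(a)}$ of $G_r$, and connect the vertex $t_{r(a)}$ of $G_r$ to $t'_a$.
Each connection consists of $p'+1$ internally disjoint directed paths of length two, so it cannot be cut.
Both $k$ and $p'$ are computable from $p$.

A path from $s'_a$ to $t'_a$ visits exactly one copy $G_r$, and there it leads from $s_{r(a)}$ to $t_{r(a)}$.
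So if $p$ edges suffice in $G$, then $p'$ edges separate all $k$ new pairs.

Suppose that $p$ edges do not suffice, and that a cut of size at most $p'$ separates the pairs in a set $H\subseteq[k]$ of size $h$.
This cut contains at least $p+1$ edges of every copy $G_r$ with $r(H)=[4]$.
The fraction of such $r$ is at least $1-4(\frac34)^h>\frac p{p+1}$.
So the cut has more than $p'$ edges, a contradiction.
\end{proof}

\section{Final remarks and open problems}

Our results do not settle whether FPT $\ne$ W[1] implies PIH or the $o(k)$-inapproximability of $k$-\clique.
They show that a proof must either produce constant-query LDCs of polynomial length or leave the class of parity-local many-one reductions.
Can the argument be extended to Turing reductions, or to output bits given by low-degree polynomials?

The main problem raised here is whether robust dictionaries of polynomial size exist.
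By Theorem~\ref{thm:main}, a construction would prove PIH under the non-uniform version of FPT $\ne$ W[1], and a lower bound would rule out parity-local proofs of it unconditionally.
A dictionary serves many indices with the same queries, so lower bounds for dictionaries may be easier than for general codes.
Group codes are a natural first case.
For matching vector codes with a constant modulus, superpolynomial lower bounds follow from~\cite{bdl,ggmt}.
We also do not know whether (d) implies (b), which would make the last three statements of Theorem~\ref{thm:main} equivalent.

\end{document}
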